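\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\title[State-closed nilpotent groups]{The Derived Length of State-closed Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a torsion-free nilpotent group with a faithful state-closed (or, self-similar) action on the rooted $m$-ary tree. We show that if the action is transitive on the first level, then the derived length of $G$ is at most the largest exponent in the prime factorization of $m$. Without transitivity it is at most $\lfloor m/2\rfloor$. Both bounds are attained for every $m$, and neither needs $G$ to be finitely generated. Nilpotency cannot be weakened to local nilpotency: there are insoluble torsion-free locally nilpotent examples for every $m\geq 2$.
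\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and $H$ a subgroup of finite index $m$. A homomorphism $f:H\rightarrow G$ is called a \textit{virtual endomorphism}, and $(G,H,f)$ a \textit{triple of degree} $m$. A subgroup $K$ is $f$-\textit{invariant} if $K\leq H$ and $K^{f}\leq K$. The triple is \textit{simple} if no nontrivial normal subgroup of $G$ is $f$-invariant, \textit{strongly simple} if no nontrivial subgroup at all is $f$-invariant, and \textit{recurrent} if it is simple and $f$ is onto. Simple triples of degree $m$ describe the faithful state-closed actions of $G$ on the rooted $m$-ary tree which are transitive on the first level \cite{NekSid,Nek}.

We write $s(G)$ for the derived length and $c(G)$ for the nilpotency class. A $\T$-group is a finitely generated torsion-free nilpotent group. If $m=p_{1}^{a_{1}}\cdots p_{k}^{a_{k}}$ is the prime factorization of $m$, put
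\[
l(m)=a_{1}+\dots +a_{k},\qquad a(m)=\max_{i}a_{i},\qquad \omega (m)=k,
\]
all three being $0$ for $m=1$.

Berlatto and Sidki \cite[Theorem 3]{BerSid} proved that a $\T$-group $G$ with a simple triple of degree $m$ satisfies $s(G)\leq l(m)$, and that $c(G)\leq l(m)$ if the triple is strongly simple. They also showed that $G$ is abelian if the triple is recurrent and $m$ is square-free \cite[Theorem 5]{BerSid}. They asked whether the bound $l(m)$ can be lowered, and left open whether a non-abelian $\T$-group can have a simple triple of degree $pq$ with $p,q$ distinct primes \cite[Subsection 5.3]{BerSid}.

Later work has mostly been about which groups and which actions occur. Bondarenko and Kravchenko \cite{BonKra} characterized the recurrent triples of $\T$-groups which give finite-state actions. Mathieu \cite{Mat} characterized the $\T$-groups with a faithful level-transitive state-closed action by means of gradings of their Lie algebras. He also expressed the least degree in a commensurability class as the least height of a suitable automorphism. Further examples and non-examples are in \cite{BerSan}. We know of no earlier improvement of the two inequalities above.

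In Section 3 we find the best bound for the derived length in each degree.

\begin{theorem}\label{A}
Let $(G,H,f)$ be a simple triple of degree $m$, where $G$ is a torsion-free nilpotent group, not necessarily finitely generated. Then $s(G)\leq a(m)$. For every $m\geq 2$, equality holds for some $\T$-group.
\end{theorem}

Thus a non-abelian torsion-free nilpotent group with a simple triple of degree $m$ exists exactly when $m$ is not square-free. In particular there is none of degree $pq$ with $p\neq q$. Theorem \ref{A} is a special case of a result which allows both torsion and intransitive actions.

\begin{theorem}\label{B}
Let $G$ be a nilpotent state-closed group of automorphisms of the $m$-ary tree, whose orbits on the first level have lengths $m_{1},\dots ,m_{r}$. Then $Tor(G)$ has finite exponent and
\[
s\left( G/Tor(G)\right) \leq a(m_{1}m_{2}\cdots m_{r}).
\]
For every choice of $m_{1},\dots ,m_{r}$, equality holds for some $\T$-group.
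\end{theorem}

It follows that the largest derived length of a torsion-free nilpotent state-closed group on the $m$-ary tree is $\lfloor m/2\rfloor$.

The class is unbounded already for simple triples of degree $4$ \cite[Subsection 5.4]{BerSid}. In Section 4 we bound it for the two special kinds of triples. For recurrent triples this makes the derived length logarithmic in $a(m)$.

\begin{theorem}\label{C}
Let $(G,H,f)$ be a recurrent triple of degree $m\geq 2$, where $G$ is a torsion-free nilpotent group. Then
\[
c(G)\leq a(m),\qquad s(G)\leq 1+\lfloor \log _{2}a(m)\rfloor .
\]
For every $m\geq 2$, some $\T$-group attains both bounds.
\end{theorem}

\begin{theorem}\label{D}
Let $(G,H,f)$ be a strongly simple triple of degree $m\geq 2$, where $G$ is a $\T$-group. Then $c(G)\leq l(m)-\omega (m)+1$. The bound is attained if $m$ is cube-free, and also if at most one prime divides $m$ more than once.
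\end{theorem}

So the bound of Theorem \ref{D} is the best possible in terms of $l(m)$ and $\omega (m)$. We have not determined the largest class for the remaining degrees, of which the first is $m=72$. Finite generation is needed in this theorem, as Example 5 shows.

The bound in Theorem \ref{A} depends neither on the class nor on the number of generators, so one might expect it to hold for torsion-free locally nilpotent groups. In Section 5 we show that it fails even on the binary tree.

\begin{theorem}\label{E}
For every $m\geq 2$ there is a countable torsion-free locally nilpotent group which is not soluble and has a strongly simple recurrent triple of degree $m$.
\end{theorem}

\section{State-closed groups and their data}

Homomorphisms are written on the right, $e$ is the identity element, and $G^{n}$ is the subgroup generated by the $n$th powers in $G$. If $K$ is normal in $G$ and $G/K$ is nilpotent, then $\sqrt{K}$ denotes the preimage in $G$ of the torsion subgroup $Tor(G/K)$.

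\textit{Data of type} $(m_{1},\dots ,m_{r})$ for $G$ consist of subgroups $H_{i}$ of index $m_{i}$ and homomorphisms $f_{i}:H_{i}\rightarrow G$ $(1\leq i\leq r)$. A subgroup is \textit{invariant} if it is $f_{i}$-invariant for all $i$. The \textit{core} is the largest invariant normal subgroup of $G$, and the data are \textit{simple} if the core is trivial. If $K$ is the core, then $G/K$ inherits simple data of the same type.

A group of automorphisms of a regular rooted tree is \textit{state-closed} if it contains the states (sections) of all its elements. Choose a vertex in each orbit of such a group on the first level. The stabilizers of these vertices, with the maps taking an element to its state at the vertex, are simple data. Conversely, Dantas, Santos and Sidki \cite[Proposition A]{DSS} showed that data of type $(m_{1},\dots ,m_{r})$ give a state-closed action whose first-level orbits have these lengths and whose kernel is the core. We may therefore work with data throughout.

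The direct product of two triples is a triple whose degree is the product of their degrees. It is simple, strongly simple or recurrent if both factors are, as one sees by projecting an invariant subgroup to each factor. For $n\geq 2$, the triple
\begin{equation}\label{pad}
(\Z,\ n\Z,\ x\mapsto x/n)
\end{equation}
is strongly simple and recurrent. Taking the product with it multiplies the degree of an example by $n$, and does not change the class or derived length of a nontrivial group.

\subsection{Facts about nilpotent groups}

We use the following standard results. See \cite{Hall,Rob,Segal}, and \cite{HMR} for localization.

I. Let $G$ be nilpotent of class $c\geq 1$.

1. Let $[G:H]=m$ be finite. Then $x^{m}\in H$ for all $x\in G$. Every factorization of $m$ is the sequence of indices of a chain of subgroups from $G$ to $H$. If $G=D_{0}\geq \dots \geq D_{s}=\{e\}$ are normal subgroups, then
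\[
m=\prod_{j=0}^{s-1}\left[ D_{j}:(D_{j}\cap H)D_{j+1}\right] .
\]

2. If $G$ is generated by elements of bounded order, it has finite exponent.

3. Let $F$ be a normal subgroup of finite exponent $k$, and let $n=k\cdot c!$. Then $(xy)^{n}=x^{n}$ for all $x\in G$, $y\in F$. This follows from the Hall--Petrescu formula, since $\langle x,y\rangle ^{\prime }\leq F$ and $k$ divides $\binom{n}{j}$ for $1\leq j\leq c$.

4. If $G=HZ_{c-1}(G)$, then $\gamma _{c}(G)=\gamma _{c}(H)$.

II. Let $G$ be torsion-free nilpotent of class $c$, and let $[G:H]=m$ be finite.

1. The groups $G/Z_{j}(G)$ are torsion-free, and $Z(H)\leq Z(G)$.

2. For each prime $p$, the group $G$ embeds in its $p$-localization $G_{p}$. This is a torsion-free nilpotent group, each element of which has a power in $G$ with exponent prime to $p$. Localization is an exact functor on nilpotent groups. Applying it to a subnormal chain from $H$ to $G$ shows that $[G_{p}:H_{p}]$ is the $p$-part of $m$.

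3. Put $C_{j}(G)=\sqrt{\gamma _{j}(G)}$. Then $C_{j}(H)=H\cap C_{j}(G)$. The groups $A_{j}=C_{j}(G)/C_{j+1}(G)$ are torsion-free abelian, and commutation makes $A_{1}\oplus \dots \oplus A_{c}$ a graded Lie ring. Also $A_{c}=C_{c}(G)\leq Z(G)$.

III. Let $G$ be a $\T$-group.

1. For every prime $p$, the group $G$ is residually a finite $p$-group.

2. The map $\log$ embeds $G$ in a finite-dimensional nilpotent rational Lie algebra $\g$, the product becoming the Baker--Campbell--Hausdorff product. If $H$ has finite index in $G$, then $\log H$ lies between two additive lattices of full rank in $\g$, and every homomorphism $H\rightarrow G$ is induced by a unique endomorphism of $\g$. There are natural isomorphisms $\Q\otimes A_{j}\cong \gamma _{j}(\g)/\gamma _{j+1}(\g)$.

3. The group $G$ embeds in a unitriangular group $UT_{d}(\Z)$. It has a Mal'cev basis $b_{1},\dots ,b_{h}$: each element is uniquely $b_{1}^{t_{1}}\cdots b_{h}^{t_{h}}$ with $t_{i}\in \Z$, and the coordinates $t_{i}$ are rational polynomials in the matrix entries.

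\medskip
If $(G,H,f)$ is simple and $G$ is torsion-free nilpotent, then $f$ is injective \cite[Corollary 1]{BerSid}. Indeed, if $\ker (f)\neq \{e\}$, then $\ker (f)\cap Z(H)$ is a nontrivial $f$-invariant subgroup, and it is central in $G$ by II.1.

\section{Derived length}

\subsection{Torsion versus Core}

The first assertion of the next lemma is known for transitive abelian groups \cite{BruSid}. The second is known for triples with $G$ finitely generated \cite[Lemma 2]{BerSid}.

\begin{lemma}\label{torsion}
Let $G$ be a nilpotent group with simple data of type $(m_{1},\dots ,m_{r})$, and let $T=Tor(G)$. Then $T$ has finite exponent. The induced data on $G/T$ are simple, and their $i$th index divides $m_{i}$.
\end{lemma}

\begin{proof}
Suppose that $F\leq L$ are normal subgroups of $G$, that $F$ has finite exponent, and that for all $i$
\begin{equation}\label{LF}
L=(L\cap H_{i})F,\qquad (L\cap H_{i})^{f_{i}}\leq L.
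\end{equation}
By I.3 there is $n\geq 1$ with $L^{n}=(L\cap H_{i})^{n}$ for all $i$. Then $L^{n}$ is normal and invariant, so $L^{n}=\{e\}$.

First take $L=T$. Let $F$ be the normal closure of a finite subset of $T$ which contains a transversal of each $T\cap H_{i}$ in $T$. By I.2, $F$ has finite exponent. As \eqref{LF} holds, $T$ has finite exponent.

Since $(T\cap H_{i})^{f_{i}}\leq T$, the map $f_{i}$ induces a homomorphism $H_{i}T/T\rightarrow G/T$, and $[G:H_{i}T]$ divides $m_{i}$. Let $L/T$ be the core of these data. Then \eqref{LF} holds with $F=T$. Hence $L$ has finite exponent, and $L=T$.
\end{proof}

\subsection{The upper bound}

We first prove the inequality of Berlatto and Sidki for arbitrary data and without finite generation. In this form it can be applied to the localizations of $G$.

\begin{lemma}\label{length}
Let $G$ be a torsion-free nilpotent group with simple data of type $(m_{1},\dots ,m_{r})$. Then $s(G)\leq l(m_{1}\cdots m_{r})$.
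\end{lemma}

\begin{proof}
Let $s=s(G)$ and $D_{j}=\sqrt{G^{(j)}}$, where $G^{(j)}$ is the $j$th derived subgroup. Then $D_{0}=G$ and $D_{s}=\{e\}$. By I.1,
\[
m_{1}\cdots m_{r}=\prod_{j=0}^{s-1}\ \prod_{i=1}^{r}\left[ D_{j}:(D_{j}\cap H_{i})D_{j+1}\right] .
\]
It suffices to show that each of the $s$ inner products exceeds $1$.

Suppose the $j$th one equals $1$. Put $D=D_{j}$ and $c=c(D)\geq 1$. We have $G^{(j+1)}\leq D^{\prime }\leq Z_{c-1}(D)$, and $D/Z_{c-1}(D)$ is torsion-free. Therefore $D_{j+1}\leq Z_{c-1}(D)$, and so $D=(D\cap H_{i})Z_{c-1}(D)$ for all $i$. By I.4,
\[
\gamma _{c}(D)=\gamma _{c}(D\cap H_{i})\leq H_{i}.
\]

Next we check that $(D\cap H_{i})^{f_{i}}\leq D$. In a nilpotent group, if every element of a subgroup $X$ has a positive power in a subgroup $Y\leq X$, then every element of $X^{\prime }$ has a positive power in $Y^{\prime }$ (see the theory of isolators in \cite{Hall}). Starting from $H_{i}\leq G$, we find that every element of $D$ has a positive power in $H_{i}^{(j)}$. As $f_{i}$ maps $H_{i}^{(j)}$ into $G^{(j)}$, it maps $D\cap H_{i}$ into $D$.

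Consequently $f_{i}$ maps $\gamma _{c}(D)=\gamma _{c}(D\cap H_{i})$ into $\gamma _{c}(D)$. So $\gamma _{c}(D)$ is a nontrivial invariant normal subgroup of $G$, a contradiction.
\end{proof}

\begin{theorem}\label{upper}
Let $G$ be a nilpotent group with simple data of type $(m_{1},\dots ,m_{r})$, and let $M=m_{1}\cdots m_{r}$. Then $s(G/Tor(G))\leq a(M)$.
\end{theorem}

\begin{proof}
By Lemma \ref{torsion} we may assume that $G$ is torsion-free. If $M=1$, then $G$ is invariant and so is trivial. Let $M>1$, $a=a(M)$ and $x\in G^{(a)}$.

For a prime $p\mid M$, localization gives data $(H_{i})_{p}\rightarrow G_{p}$ extending the $f_{i}$. The product of their indices divides $p^{a}$. Let $K(p)$ be their core. Lemmas \ref{torsion} and \ref{length}, applied to $G_{p}/K(p)$, show that the $a$th derived subgroup of this group is periodic. Hence a positive power of $x$ lies in the normal subgroup
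\[
K=\bigcap_{p\mid M}\left( G\cap K(p)\right)
\]
of $G$.

We claim that $K$ is invariant. Let $y\in K$ and fix $i$. For each $p\mid M$ we have $y\in (H_{i})_{p}$, so $y^{n_{p}}\in H_{i}$ for some $n_{p}$ prime to $p$. Also $y^{m_{i}}\in H_{i}$. The number $m_{i}$ and the numbers $n_{p}$ together have greatest common divisor $1$, so $y\in H_{i}$. Now $y^{f_{i}}$ lies in $G$ and in every $K(p)$, which proves the claim.

Thus $K=\{e\}$. As $G$ is torsion-free, $x=e$.
\end{proof}

\subsection{A sequence of simple triples of degree $p^{d}$}

The derived length of a nilpotent group of transformations is bounded by the dimension in several geometric settings \cite{EpsThu,Abb}, and triangular polynomial maps are the familiar extremal examples there. We observe that such a group also carries a simple triple of small degree.

\medskip
\textbf{Example 1.} \textit{A simple triple of degree $p^{d}$ for a $\T$-group of derived length $d$.}

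Give the variable $x_{j}$ weight $2^{j-1}$ $(1\leq j\leq d)$. Let $J_{d}$ be the set of maps
\[
g:\Z^{d}\rightarrow \Z^{d},\qquad (x_{j})_{j}\mapsto \left( x_{j}+P_{j}(x_{1},\dots ,x_{j-1})\right) _{j},
\]
where $P_{j}$ is an integer polynomial of weighted degree less than $2^{j-1}$. Substituting such a map into a monomial changes the monomial by terms of smaller weighted degree. So $J_{d}$ is closed under composition and, solving for one coordinate at a time, under inversion. For the same reason it acts faithfully by unitriangular matrices on the integer polynomials of weighted degree at most $2^{d-1}$. Therefore $J_{d}$ is a $\T$-group.

For $1\leq k\leq j\leq d$, let $t_{k,j}\in J_{d}$ add $x_{k}x_{k+1}\cdots x_{j-1}$ to $x_{j}$ and fix the other coordinates. In particular $t_{k,k}$ adds $1$ to $x_{k}$. For $k<j$ we have
\[
\lbrack t_{k,j},t_{k,k}]=t_{k+1,j}^{\pm 1}.
\]
By induction, $t_{k,j}\in J_{d}^{(k-1)}$. Since $t_{d,d}\neq e$, we get $s(J_{d})\geq d$.

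The group $J_{d}$ contains all translations, so it is transitive on $\Z^{d}$ and on $(\Z/p\Z)^{d}$. Hence $H=\{g\in J_{d}\mid g(0)\in p\Z^{d}\}$ is a subgroup of index $p^{d}$. For $g\in H$ define
\[
g^{f}(x)=p^{-1}g(px).
\]
The polynomials of $g^{f}$ are $p^{-1}P_{j}(px)$, and they have integer coefficients. Thus $f:H\rightarrow J_{d}$ is a homomorphism. If $g$ lies in an $f$-invariant subgroup, then $g(0)\in p^{n}\Z^{d}$ for all $n$, so $g$ fixes $0$. A normal subgroup which fixes $0$ is trivial, by transitivity. Hence the triple is simple, and $s(J_{d})=d$ by Theorem \ref{upper}.

\begin{proposition}\label{sharp}
For all positive integers $m_{1},\dots ,m_{r}$ there is a $\T$-group of derived length $a(m_{1}\cdots m_{r})$ with simple data of type $(m_{1},\dots ,m_{r})$.
\end{proposition}

\begin{proof}
Let $M=m_{1}\cdots m_{r}$. For $M=1$ take the trivial group. Otherwise, Example 1 and \eqref{pad} give a simple triple $(S,H,f)$ of degree $M$, where $S$ is a $\T$-group and $s(S)=a(M)$. Choose a chain
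\[
S=S_{1}\geq S_{2}\geq \dots \geq S_{r+1}=H,\qquad [S_{i}:S_{i+1}]=m_{i}.
\]
Put $G=S_{1}\times \dots \times S_{r}$ and $H_{i}=\{g\in G\mid g_{i}\in S_{i+1}\}$. Then $s(G)=a(M)$ and $[G:H_{i}]=m_{i}$. For $i<r$, let $f_{i}$ send $g\in H_{i}$ to the element with $g_{i}$ in position $i+1$ and $e$ elsewhere. Let $f_{r}$ send $g\in H_{r}$ to $(g_{r}^{f},e,\dots ,e)$.

Let $K$ be the core, and put $K_{1}=\{x\in S\mid (x,e,\dots ,e)\in K\}$, a normal subgroup of $S$. If $g\in K$, then applying $f_{i},\dots ,f_{r}$ in turn shows that $g_{i}\in H$ and $g_{i}^{f}\in K_{1}$. The case $i=1$ shows that $K_{1}$ is $f$-invariant, hence trivial. As $f$ is injective, $g_{i}=e$ for all $i$.
\end{proof}

Lemma \ref{torsion}, Theorem \ref{upper} and Proposition \ref{sharp} prove Theorems \ref{A} and \ref{B}.

\begin{corollary}
The largest derived length of a torsion-free nilpotent state-closed group of automorphisms of the $m$-ary tree is $\lfloor m/2\rfloor$.
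\end{corollary}

\begin{proof}
If $p^{k}\mid m_{i}$, then $2k\leq m_{i}$. So $a(m_{1}\cdots m_{r})\leq \lfloor m/2\rfloor$ whenever $m_{1}+\dots +m_{r}=m$. Equality holds for the type $(2,\dots ,2)$ or $(2,\dots ,2,1)$.
\end{proof}

\section{Nilpotency class}

In this section $(G,H,f)$ is a simple triple of degree $m\geq 2$, and $G$ is torsion-free nilpotent of class $c$. With $C_{j}=C_{j}(G)$ and $A_{j}$ as in II.3, put
\begin{equation}\label{nj}
n_{j}=\left[ C_{j}:(C_{j}\cap H)C_{j+1}\right] ,\qquad \text{so that }m=n_{1}n_{2}\cdots n_{c}.
\end{equation}
Lie brackets of several elements are left-normed.

\subsection{Recurrent triples}

\begin{theorem}\label{recurrent}
If $f$ is onto, then some prime divides all of $n_{1},\dots ,n_{c}$. In particular $c\leq a(m)$.
\end{theorem}

\begin{proof}
The map $f:H\rightarrow G$ is an isomorphism. Let $g$ be its inverse. By II.3, $C_{j}^{g}=C_{j}\cap H$. So $g$ induces an injective endomorphism of the Lie ring $L=\bigoplus A_{j}$, and $[A_{j}:A_{j}g]=n_{j}$. This endomorphism extends to an automorphism of $\Q\otimes L$, which we also call $g$. Put
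\[
B_{j}=\bigcup_{n\geq 0}A_{j}g^{-n}.
\]
This is an ascending union with successive indices $n_{j}$. Thus the order of each element of $B_{j}/A_{j}$ divides a power of $n_{j}$. Also $B_{j}g=B_{j}$ and $[B_{i},B_{j}]\leq B_{i+j}$.

Suppose the theorem is false. Fix a prime $p\mid m$, and choose $k$ with $p\nmid n_{k}$. Let $\pi$ be the projection of $B_{c}$ onto the $p$-primary component of $B_{c}/A_{c}$.

(i) \textit{There is $b\geq 0$ such that $p^{b}B_{1}\leq A_{1}+p^{t}B_{1}$ for all $t\geq 0$.}

Let $W=B_{1}/A_{1}$. The endomorphism of $W$ induced by $g$ is onto and has finite kernel $W_{0}$. Each element of $W$ is killed by a power of $g$. Choose $b$ with $W_{0}\cap p^{b}W=W_{0}\cap p^{b+1}W$. We show that every $w\in p^{b}W$ lies in $p^{b+1}W$, by induction on the least $n$ with $wg^{n}=0$. If $n>0$, then $wg\in p^{b+1}W$ by induction, so $wg=w^{\prime }g$ for some $w^{\prime }\in p^{b+1}W$. Then $w-w^{\prime }\in W_{0}\cap p^{b}W\leq p^{b+1}W$. Hence $p^{b}W=p^{t}W$ for all $t\geq b$, which gives (i).

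(ii) \textit{If all entries of $[x_{1},\dots ,x_{c}]$ but one are fixed in $B_{1}$, and that one runs over $B_{1}$, then the images of these brackets under $\pi$ have bounded order.}

By the Jacobi identity, the bracket is a fixed integer combination of brackets which begin with the variable entry. So we may assume that $x_{1}$ is the variable entry. Choose $N\geq 1$ with $Nx_{i}\in A_{1}$ for $i\geq 2$. As $p\nmid n_{k}$, for each $x_{1}$ there is $q$ prime to $p$ with $q[x_{1},\dots ,x_{k}]\in A_{k}$. Then $qN^{c-k}[x_{1},\dots ,x_{c}]\in A_{c}$. Hence $N^{c-k}$ kills $[x_{1},\dots ,x_{c}]\pi$.

(iii) \textit{We have $p^{bc}[x_{1},\dots ,x_{c}]\pi =0$ for all $x_{1},\dots ,x_{c}\in B_{1}$.}

Fix $i$. By (ii), there is $t$ such that $p^{t}$ kills the image under $\pi$ of the bracket with $x_{i}$ replaced by any element of $B_{1}$. By (i), write $p^{b}x_{i}=x_{i}^{\prime }+p^{t}y$ with $x_{i}^{\prime }\in A_{1}$ and $y\in B_{1}$. Then
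\[
p^{b}[x_{1},\dots ,x_{i},\dots ,x_{c}]\pi =[x_{1},\dots ,x_{i}^{\prime },\dots ,x_{c}]\pi .
\]
After doing this for $i=1,\dots ,c$ in turn, all entries are in $A_{1}$ and the bracket is in $A_{c}$. This proves (iii).

Let $V\leq B_{c}$ be generated by the brackets of $c$ elements of $B_{1}$. Then $V\neq 0$ and $Vg=V$. By (iii), applied to each prime dividing $m$, we have $nV\leq A_{c}$ for some $n\geq 1$. So $K=nV$ is a nontrivial central subgroup of $G$ with $K^{g}=K$. Then $K\leq H$ and $K^{f}=K$, a contradiction.
\end{proof}

Since $G^{(j)}\leq \gamma _{2^{j}}(G)$, we have $s(G)\leq 1+\lfloor \log _{2}c\rfloor$. The next example, together with \eqref{pad}, completes the proof of Theorem \ref{C}.

\medskip
\textbf{Example 2.} The affine maps in $J_{d}$ form a group isomorphic to $UT_{d+1}(\Z)$, which has class $d$ and derived length $1+\lfloor \log _{2}d\rfloor$. The map $f$ of Example 1 keeps the linear part of an affine map and divides its translation part by $p$. So $f$ restricts to a surjective virtual endomorphism of degree $p^{d}$. It is simple by the argument of Example 1.

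\subsection{Strongly simple triples}

Let $\phi$ be an automorphism of a finite-dimensional rational vector space, with characteristic polynomial $\chi$. Its \textit{height} $h(\phi )$ is the least positive integer $h$ with $h\chi \in \Z[t]$. By Gauss's lemma, the $p$-part of $h(\phi )$ is
\begin{equation}\label{height}
\prod_{\lambda }\max (1,|\lambda |_{p}),
\end{equation}
where $\lambda$ runs over the roots of $\chi$ in $\overline{\Q}_{p}$, with multiplicity. The use of heights, and the substance of the following lemma, are due to Mathieu \cite{Mat}; see \cite[Section 2.9]{Nek} for abelian groups. We include a proof of the form we need.

\begin{lemma}\label{eigen}
(i) Let $(G,H,f)$ be any triple in which $G$ is a $\T$-group and $f$ is injective, and let $\phi$ be the induced automorphism of $\g$. The triple is strongly simple if and only if no eigenvalue of $\phi$ is an algebraic integer.

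(ii) Every semisimple automorphism $\phi$ of a finite-dimensional nilpotent rational Lie algebra $\g$ is induced by such a triple of degree $h(\phi )$.
\end{lemma}

\begin{proof}
(i) Suppose $x\neq e$ lies in an $f$-invariant subgroup. The vectors $(\log x)\phi ^{n}$ $(n\geq 0)$ lie in a lattice, so they span a nonzero finitely generated $\phi$-invariant additive group. Hence some eigenvalue is an algebraic integer.

Conversely, suppose some eigenvalue is an algebraic integer. Then some $v\neq 0$ in $\g$ is killed by a monic integer polynomial in $\phi$. The Lie subring $\Lambda$ generated by the $v\phi ^{n}$ $(n\geq 0)$ is $\phi$-invariant and additively finitely generated. By III.2, $N\Lambda \subseteq \log H$ for some $N\geq 1$. Then $\exp (N\Lambda )$ generates a nontrivial $f$-invariant subgroup.

(ii) As a $\Q[\phi ]$-module, $\g$ is a direct sum of number fields $\Q(\lambda )$, with $\phi$ acting as multiplication by $\lambda$. In each summand take the ring of integers $\mathcal{O}$ and the denominator ideal $\mathcal{O}\cap \lambda ^{-1}\mathcal{O}$. By \eqref{height}, the norm of this ideal is the height of $\phi$ on the summand. The direct sums are lattices $\Lambda \geq \Lambda _{0}$ with $[\Lambda :\Lambda _{0}]=h(\phi )$ and $\Lambda _{0}\phi \leq \Lambda$.

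Let $\ast$ be the Baker--Campbell--Hausdorff product. The expression $x\ast y-x-y$ is a finite rational combination of brackets of length at least $2$. So, for a sufficiently divisible $N$, it lies in $N\Lambda _{0}$ for all $x,y\in N\Lambda$. Then $G=(N\Lambda ,\ast )$ is a $\T$-group with Lie algebra $\g$, and $x\mapsto x+N\Lambda _{0}$ is a homomorphism from $G$ onto $N\Lambda /N\Lambda _{0}$. Take its kernel as $H$, and the restriction of $\phi$ as $f$.
\end{proof}

\begin{theorem}\label{strong}
If $G$ is a $\T$-group and $(G,H,f)$ is strongly simple, then $c\leq l(m)-\omega (m)+1$.
\end{theorem}

\begin{proof}
Let $\phi _{j}$ be the map induced by $\phi$ on $\Q\otimes A_{j}$. Let $\chi _{j}$ be its characteristic polynomial and $h_{j}$ its height. By Lemma \ref{eigen}(i), $h_{j}>1$ for $1\leq j\leq c$.

The image of $C_{j}\cap H$ in $A_{j}$ has index $n_{j}$, and $\phi _{j}$ maps it into $A_{j}$. Choose bases of this image and of $A_{j}$, and let $X$ and $Y$ be the integer matrices of the inclusion and of $\phi _{j}$. Then $\det (tX-Y)=\pm n_{j}\chi _{j}(t)$, so $h_{j}\mid n_{j}$. By \eqref{nj}, $h_{1}\cdots h_{c}$ divides $m$.

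Each eigenvalue of $\phi _{j}$ is a product of eigenvalues of $\phi _{1}$. By \eqref{height}, every prime dividing $h_{j}$ therefore divides $h_{1}$. Thus each prime divisor of $m$ has a smaller exponent in $h_{2}\cdots h_{c}$ than in $m$. Hence
\[
c-1\leq l(h_{2}\cdots h_{c})\leq l(m)-\omega (m).\qedhere
\]
\end{proof}

The triple in \cite[Example 5]{BerSid} has class $n$ and degree $p^{n}$. It is not strongly simple, however, since it fixes the element $x_{n}^{1-p}v_{n}$ (in the notation used there). We therefore need other examples.

\medskip
\textbf{Example 3.} \textit{A strongly simple triple of degree $p^{c}$ for a $\T$-group of class $c$.}

Let $K$ be a cyclic cubic field in which $p$ splits completely. One may take the cubic subfield of $\Q(\zeta _{\ell })$, where the prime $\ell$ splits completely in $\Q(\zeta _{3},\sqrt[3]{p})$. Let $\sigma$ generate the Galois group of $K$. Let $\g$ be the direct sum of $c$ copies of $K$. Write $u_{k}$ for the element $u\in K$ in the $k$th copy, with $u_{c+1}=0$. Define an alternating $\Q$-bilinear bracket by
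\[
\lbrack u_{1},v_{1}]=(uv^{\sigma }-vu^{\sigma })_{2},\qquad \lbrack u_{k},v_{1}]=(uv^{\sigma })_{k+1},\qquad \lbrack u_{k},v_{j}]=0\qquad (j,k\geq 2).
\]
The Jacobi identity holds because $uv^{\sigma }w^{\sigma }$ is symmetric in $v,w$, and the cyclic sum of $(uv^{\sigma }-vu^{\sigma })w^{\sigma }$ is zero. So $\g$ is a Lie algebra of class $c$.

Let $\nu$ be the normalized valuation at a prime of $K$ above $p$. By the Chinese remainder theorem there is $\alpha \in K$, integral away from $p$, with
\[
\nu (\alpha )=-1,\qquad \nu (\alpha ^{\sigma })=0,\qquad \nu (\alpha ^{\sigma ^{2}})=c.
\]
Multiplication by $\lambda _{k}=\alpha (\alpha ^{\sigma })^{k-1}$ on the $k$th copy defines a semisimple automorphism $\phi$ of $\g$. The three conjugates of $\lambda _{k}$ have valuations $-1$, $(k-1)c$ and $c-k+1$. So no eigenvalue of $\phi$ is an algebraic integer, and $h(\phi )=p^{c}$. Now apply Lemma \ref{eigen}.

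\medskip
\textbf{Example 4.} \textit{A strongly simple triple of degree $m=(p_{1}\cdots p_{n})^{2}$ for a $\T$-group of class $n+1$, where $n\geq 2$ and the primes $p_{k}$ are distinct.}

Choose monic polynomials $P,Q\in \Z[1/m][t]$ of degree $n$ which, for $p=p_{k}$, are $p$-adically close to
\[
\begin{array}{lll}
P\approx (t-1)(t-p)^{n-1}, & Q\approx (t-p^{-1})(t-p)^{n-1} & (k=1), \\[2pt]
P\approx (t^{k}-p^{-1})(t-p)^{n-k},\quad & Q\approx (t^{k}-p^{k-1})(t-p)^{n-k}\quad & (k\geq 2).
\end{array}
\]
Here close means close enough to have the same Newton polygon. Such polynomials exist by the Chinese remainder theorem, and we may impose congruences at finitely many other primes. We use these in the usual way to give $P$ the full symmetric group as Galois group. We then make $Q$ an Eisenstein polynomial at a prime unramified in the splitting field of $P$, so that $Q$ is irreducible over that field.

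Let $K$ be the splitting field of $PQ$. Take a $K$-space with basis elements $x_{\alpha }$ and $y_{\beta ,J}$, where $\alpha$ is a root of $P$, $\beta$ is a root of $Q$, and $J$ is a set of roots of $P$. Put
\[
\lbrack y_{\beta ,J},x_{\alpha }]=-[x_{\alpha },y_{\beta ,J}]=y_{\beta ,J\cup \{\alpha \}}\qquad (\alpha \notin J),
\]
and let all other brackets of basis elements be zero. This is a Lie algebra of class $n+1$. Let $\phi$ be the automorphism which multiplies $x_{\alpha }$ by $\alpha$ and $y_{\beta ,J}$ by $\lambda _{\beta ,J}=\beta \prod_{\alpha \in J}\alpha$. The Galois group of $K$ acts semilinearly, permuting the subscripts. It preserves the bracket and commutes with $\phi$. So its fixed points are a rational form $\g$, on which $\phi$ is a semisimple automorphism.

The eigenvalues of negative $p_{k}$-adic valuation are as follows. For $k=1$ there are two, both of valuation $-1$: one $\lambda _{\beta ,J}$ with $|J|=0$ and one with $|J|=1$. For $k\geq 2$ there are $2k$, all of valuation $-1/k$. They are $k$ roots of $P$, forming a set $J$, and the $k$ numbers $\lambda _{\beta ,J}$ in which $\beta$ has valuation $1-1/k$. Hence $h(\phi )=m$.

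The roots of $P$ are conjugate, and so are all the $\lambda _{\beta ,J}$ with a given $|J|$. We have found a non-integral member in each of these families. So no eigenvalue is an algebraic integer, and Lemma \ref{eigen} applies.

\medskip
The number $l(m)-\omega (m)$ does not change when $m$ is multiplied by a square-free number prime to $m$. So Theorem \ref{strong}, Examples 3 and 4, and \eqref{pad} prove Theorem \ref{D}. Example 4 also shows that the class in Theorem \ref{D} is not bounded by any function of $a(m)$.

\medskip
\textbf{Example 5.} \textit{Without finite generation, strongly simple triples of degree $p^{2}$ occur for torsion-free nilpotent groups of every class $c$.}

Let $\tau ,\eta$ be units of the ring $\Z_{p}$ of $p$-adic integers, algebraically independent over $\Q$. Let $V$ be the intersection of $\Z_{p}[x]$ with the rational span of the polynomials
\[
\tau ^{n}(p^{n}x+\eta )^{i}\qquad (n\geq 0,\ 0\leq i<c).
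\]
Then $V$ is invariant under integer translations of $x$, and $P\mapsto P(0)$ is injective on $V$. The maps $(x,y)\mapsto (x+t,y+P(x))$ of $\Z_{p}^{2}$, with $t\in \Z$ and $P\in V$, form a torsion-free nilpotent group $G$ of class $c$. The stabilizer $H$ of the origin modulo $p$ has index $p^{2}$. Conjugation by a diagonal matrix gives the homomorphism
\[
f:H\rightarrow G,\qquad (t,P(x))\mapsto \left( t/p,\ \tau P(px)/p\right) .
\]
An element of an $f$-invariant subgroup has $t=0$ and $P(0)=0$, so it is trivial.

\section{Locally nilpotent groups}

Fix a prime $p$. We construct a torsion-free locally nilpotent group generated by elements $a_{i}$ $(i\in \Z)$, together with an action on two-sided sequences over $\F_{p}$. Shifting the generators will correspond to shifting the sequences. The group and the action are built alternately, and the following lemma keeps the group torsion-free.

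\subsection{Finite $p$-quotients of amalgams}

\begin{lemma}\label{lift}
Let $P=X_{1}\ast _{B}X_{2}$, where $X_{1},X_{2}$ are $\T$-groups and $B$ is a retract of each. Let $\psi$ be a homomorphism from $P$ to a finite $p$-group $Q$. Then $\psi$ is trivial on $\sqrt{\gamma _{c}(P)}$ for all large $c$.
\end{lemma}

\begin{proof}
It is enough to factor $\psi$ through a torsion-free nilpotent group. Write $X_{i}=K_{i}\rtimes B$. Then $P=K\rtimes B$, where $K=K_{1}\ast K_{2}$.

(i) Let $I$ be the augmentation ideal of $\Z K_{i}$. Let $I_{n}$ be the ideal of elements which have a nonzero multiple in $I^{n}$. We claim that the map $\Z K_{i}\rightarrow \F_{p}Q$ induced by $\psi$ kills $I_{n}$ for large $n$.

Let $q\in Q$. In Mal'cev coordinates, the characteristic function of the preimage of $q$ in $K_{i}$ has period $|Q|$ in each variable. The binomial coefficients $\binom{t}{j}$ $(0\leq j<|Q|)$ reduce modulo $p$ to a basis of the functions $\Z\rightarrow \F_{p}$ of period $|Q|$. So the characteristic function is the reduction modulo $p$ of an integer-valued polynomial $F_{q}$ in the coordinates.

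By III.3, $F_{q}$ is a rational combination of matrix coefficients of tensor powers of a unitriangular representation. Its linear extension $\Z K_{i}\rightarrow \Z$ therefore vanishes on $I^{n}$ for large $n$, and hence on $I_{n}$. The coefficient of $q$ in the image of $z\in \Z K_{i}$ is $F_{q}(z)$ modulo $p$. This proves the claim.

(ii) Choose $n$ so large that (i) holds for $i=1,2$ and the $n$th power of the augmentation ideal of $\F_{p}Q$ is zero. Write $\Z K_{i}/I_{n}=\Z\oplus M_{i}$, where $M_{i}=I/I_{n}$. Then $M_{i}$ is additively torsion-free and $M_{i}^{n}=0$. The coproduct of these two rings is
\[
\Z\oplus \bigoplus_{k\geq 1}\ \bigoplus_{i_{j}\neq i_{j+1}}M_{i_{1}}\otimes \dots \otimes M_{i_{k}}.
\]
The summands with $k\geq n$ form an ideal, which maps to zero in $\F_{p}Q$. Write the quotient by this ideal as $\Z\oplus M$, where $M$ is the sum of the terms with $1\leq k<n$.

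The ideal $M$ is additively torsion-free. It is nilpotent, because a product of $n^{2}$ elements of $M_{1}\cup M_{2}$ has either $n$ consecutive factors in one $M_{i}$ or at least $n$ alternating blocks. So $1+M$ is a torsion-free nilpotent group, and $\psi |_{K}$ factors through the natural map $K\rightarrow 1+M$.

(iii) By (ii), $\psi$ kills the characteristic subgroup $S=\sqrt{\gamma _{k}(K)}$ of $K$ for some $k\geq 2$. The group $P/S=(K/S)\rtimes B$ is torsion-free. Its normal subgroup $K/S$ is nilpotent. The group $P/K^{\prime }$ embeds in $X_{1}/K_{1}^{\prime }\times X_{2}/K_{2}^{\prime }$, so it is nilpotent too. P. Hall's criterion \cite[5.2.10]{Rob} says that a group $Y$ is nilpotent if it has a nilpotent normal subgroup $N$ with $Y/N^{\prime }$ nilpotent. Hence $P/S$ is nilpotent.
\end{proof}

\subsection{A strongly simple triple of prime degree}

Let $\Omega =\F_{p}^{\Z}$, with zero sequence $\mathbf{0}$. Let $E\subseteq \Z$ be bounded below. Define $U(E)$ to be the group of permutations $u$ of $\Omega$ with two properties: $u$ does not change the coordinates outside $E$; and for $n\in E$, the difference $(\xi u)_{n}-\xi _{n}$ depends only on the $\xi _{k}$ with $k\in E$, $k<n$. Let $U$ be the union of these groups. Conjugation by the shift of $\Omega$ is an automorphism $\theta$ of $U$ with $U(E)^{\theta }=U(E+1)$.

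If the sets $E_{j}$ are pairwise disjoint and their union is bounded below, then the Cartesian product of the $U(E_{j})$ is a subgroup of $U$. If $E$ is finite, then $U(E)$ is an iterated wreath product of groups of order $p$, and is a Sylow $p$-subgroup of the symmetric group on $\F_{p}^{E}$. So every group of order $p^{|E|}$ embeds in $U(E)$ as a group acting regularly on $\F_{p}^{E}$.

Call a sequence of $\T$-groups $N_{0},N_{1},\dots ,N_{R}$ a \textit{tower} if $N_{j}$ is generated by elements $a_{0},\dots ,a_{j}$, the group $N_{0}$ is infinite cyclic, and the following holds.
\begin{quote}
$(\ast )$ For all $j,k\leq R$ and $n\in \Z$, the assignment $a_{i}\mapsto a_{i+n}$ $(0\leq i\leq j)$ defines a homomorphism $N_{j}\rightarrow N_{k}$.
\end{quote}
Here a generator whose subscript is out of range is read as $e$. We call these maps \textit{shifts}. If $0\leq n\leq k-j$, the shift by $n$ has the shift by $-n$ as a left inverse. So it embeds $N_{j}$ in $N_{k}$ as a retract.

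Say that $t\in U$ \textit{represents} $N_{R}$ if $a_{i}\mapsto t^{\theta ^{i}}$ $(0\leq i\leq R)$ defines a homomorphism $N_{R}\rightarrow U$. Then $t$ also represents $N_{j}$ for $j\leq R$.

\begin{lemma}\label{detect}
Let $N_{0},\dots ,N_{R}$ be a tower. There are a nonempty finite set $E$, with $\min E$ as large as we please, and an element $t\in U(E)$ representing $N_{R}$, such that every nontrivial element of $N_{R}$ of word length at most $R$ moves $\mathbf{0}$.
\end{lemma}

\begin{proof}
By III.1, there is a homomorphism $\pi$ from $N_{R}$ to a group $Q$ of order $p^{k}>1$ which kills none of these elements. Choose a set $D$ of $k$ large integers, any two of which differ by more than $2R$. Embed $Q$ regularly in $U(D)$. The sets $D+n$ $(-R\leq n\leq R)$ are pairwise disjoint, so the corresponding groups $Q^{\theta ^{n}}$ generate their direct product. Put
\[
t=\prod_{j=0}^{R}(a_{j}^{\pi })^{\theta ^{-j}},\qquad E=D+\{-R,\dots ,0\}.
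\]
For $0\leq i\leq R$ we have
\[
t^{\theta ^{i}}=\prod_{n=-R}^{R}(a_{i-n}^{\pi })^{\theta ^{n}}.
\]
By $(\ast )$, each assignment $a_{i}\mapsto a_{i-n}^{\pi }$ defines a homomorphism $N_{R}\rightarrow Q$. Hence $t$ represents $N_{R}$. On the coordinates in $D$, an element $x$ acts as $x^{\pi }$. So it moves $\mathbf{0}$ if $x^{\pi }\neq e$.
\end{proof}

\begin{lemma}\label{extend}
Let $N_{0},\dots ,N_{R}$ be a tower. Let $E$ be finite and let $u\in U(E)$ represent $N_{R}$. Then the tower extends to a tower $N_{0},\dots ,N_{R+1}$ such that $u$ represents $N_{R+1}$, and $N_{R+1}$ maps onto the free nilpotent group of rank $2$ and class $R+1$.
\end{lemma}

\begin{proof}
Let $P$ be the group with generators $a_{0},\dots ,a_{R+1}$, subject to the relations of $N_{R}$ on $a_{0},\dots ,a_{R}$ and on $a_{1},\dots ,a_{R+1}$. Then $P$ is the free product of two copies of $N_{R}$ amalgamated over the common retract $\langle a_{1},\dots ,a_{R}\rangle$. This retract is a copy of $N_{R-1}$, or is trivial if $R=0$.

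The assignment $a_{i}\mapsto u^{\theta ^{i}}$ defines a homomorphism from $P$ to the finite $p$-group $U(E+\{0,\dots ,R+1\})$. By Lemma \ref{lift}, for large $c$ it factors through the $\T$-group
\[
N_{R+1}=P/\sqrt{\gamma _{c+1}(P)}.
\]
We also take $c\geq R+1$ and $c\geq c(N_{R})$.

We check $(\ast )$. Let $j,k\leq R$. The shift $N_{j}\rightarrow P$ by $n$ is a homomorphism, since it is a shift into the first factor if $n\leq 0$, and into the second factor if $n\geq 1$. The shifts $P\rightarrow N_{k}$ and $P\rightarrow P$ are then homomorphisms, since their restrictions to both factors are. All of these maps pass to $N_{R+1}$, because $N_{k}$ and $N_{R+1}$ are torsion-free of class at most $c$.

Finally, use the shifts $N_{R}\rightarrow N_{0}$ by $0$ and by $-R$ on the two factors. They show that killing $a_{1},\dots ,a_{R}$ maps $P$ onto the free group on $a_{0},a_{R+1}$. So $N_{R+1}$ maps onto the free nilpotent group of rank $2$ and class $c$.
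\end{proof}

\begin{theorem}\label{local}
There is a strongly simple recurrent triple $(G,H,f)$ of degree $p$ in which $G$ is countable, torsion-free, locally nilpotent and not soluble.
\end{theorem}

\begin{proof}
I. \textit{The tower.} We construct groups $N_{R}$, finite sets $E_{R}$ and elements $t_{R}\in U(E_{R})$ $(R\geq 0)$ such that $u_{R}=t_{0}\cdots t_{R-1}$ represents $N_{R}$. Start with $N_{0}$ infinite cyclic and $u_{0}=e$.

Given $N_{0},\dots ,N_{R}$ and $u_{R}$, choose $t_{R}$ and $E_{R}$ by Lemma \ref{detect}. For $R\geq 1$ we require
\begin{equation}\label{gap}
\min E_{R}>\max E_{R-1}+R.
\end{equation}
The sets $(E_{0}\cup \dots \cup E_{R-1})+\{0,\dots ,R\}$ and $E_{R}+\{0,\dots ,R\}$ are then disjoint. As $u_{R}$ and $t_{R}$ both represent $N_{R}$, so does $u_{R+1}=u_{R}t_{R}$. Lemma \ref{extend} now gives $N_{R+1}$, represented by $u_{R+1}$.

Let $u=t_{0}t_{1}t_{2}\cdots \in U$, and fix $R$. By \eqref{gap}, the sets
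\[
(E_{0}\cup \dots \cup E_{R-1})+\{0,\dots ,R\},\qquad E_{j}+\{0,\dots ,R\}\quad (j\geq R)
\]
are pairwise disjoint. Each of $u_{R},t_{R},t_{R+1},\dots$ represents $N_{R}$, so $u$ represents $N_{R}$. In this representation every nontrivial element of length at most $R$ moves $\mathbf{0}$, as we see from the coordinates in $E_{R}+\{0,\dots ,R\}$.

II. \textit{The action.} Rename the generators of $N_{2R}$ as $a_{-R},\dots ,a_{R}$. Let $N$ be the union of these groups under the embeddings given by $(\ast )$. Then $N$ is countable, torsion-free and locally nilpotent. Any $R+1$ consecutive generators generate a copy of $N_{R}$. Hence $a_{i}\mapsto a_{i+1}$ defines an automorphism of $N$, which we also call $\theta$.

The assignment $a_{i}\mapsto u^{\theta ^{i}}$ $(i\in \Z)$ defines a homomorphism $N\rightarrow U$ which commutes with $\theta$. Let $x\in N$ be nontrivial. Some shift of $x$ is a word of length at most $R$ in $a_{0},\dots ,a_{R}$, for large $R$. By part I this shift moves $\mathbf{0}$, and therefore so does $x$.

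III. \textit{The triple.} For $n\in \Z$ put
\[
G_{n}=\left\{ x\in N\mid (\mathbf{0}x)_{k}=0\text{ for all }k<n\right\} .
\]
By the definition of $U$, this is a subgroup, and $x\mapsto (\mathbf{0}x)_{n}$ is a homomorphism $G_{n}\rightarrow \F_{p}$ with kernel $G_{n+1}$. Moreover,
\[
G_{n}^{\theta }=G_{n+1},\qquad \bigcup_{n}G_{n}=N,\qquad \bigcap_{n}G_{n}=\{e\}.
\]
So $G_{1}\neq G_{0}$, and $[G_{0}:G_{1}]=p$. Put $G=G_{0}$ and $H=G_{1}$, and let $f:H\rightarrow G$ be the isomorphism given by $\theta ^{-1}$. An $f$-invariant subgroup lies in every $G_{n}$, so it is trivial. Thus the triple is strongly simple and recurrent.

Every finitely generated subgroup of $N$ lies in some $G_{n}$, and $G_{n}\cong G$. So $G$ contains a copy of every $N_{R}$. By Lemma \ref{extend}, these groups have unbounded derived length. Hence $G$ is not soluble.
\end{proof}

For arbitrary $m\geq 2$, apply Theorem \ref{local} to a prime $p\mid m$. If $m\neq p$, take the product with the triple \eqref{pad} for $n=m/p$. This proves Theorem \ref{E}.

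\begin{thebibliography}{99}

\bibitem{Abb} M. Abboud, Actions of nilpotent groups on complex algebraic varieties, arXiv:2201.11004.

\bibitem{BerSan} A. Berlatto and T. Santos, On self-similarity of finitely generated torsion-free nilpotent groups, arXiv:2509.16947.

\bibitem{BerSid} A. Berlatto and S. Sidki, Virtual endomorphisms of nilpotent groups, Groups Geom. Dyn. 1 (2007), 21--46. Numbering follows arXiv:math/0602131.

\bibitem{BonKra} I. Bondarenko and R. Kravchenko, Finite-state self-similar actions of nilpotent groups, Geom. Dedicata 163 (2013), 339--348.

\bibitem{BruSid} A. M. Brunner and S. Sidki, Abelian state-closed subgroups of automorphisms of $m$-ary trees, Groups Geom. Dyn. 4 (2010), 455--471.

\bibitem{DSS} A. C. Dantas, T. M. G. Santos and S. Sidki, Intransitive self-similar groups, J. Algebra 567 (2021), 564--581.

\bibitem{EpsThu} D. B. A. Epstein and W. P. Thurston, Transformation groups and natural bundles, Proc. London Math. Soc. (3) 38 (1979), 219--236.

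\bibitem{Hall} P. Hall, \textit{The Edmonton Notes on Nilpotent Groups}, Queen Mary College Mathematics Notes, London, 1969.

\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, \textit{Localization of Nilpotent Groups and Spaces}, North-Holland, Amsterdam, 1975.

\bibitem{Mat} O. Mathieu, Which nilpotent groups are self-similar?, arXiv:2101.11291.

\bibitem{Nek} V. Nekrashevych, \textit{Self-similar Groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., Providence, 2005.

\bibitem{NekSid} V. Nekrashevych and S. Sidki, Automorphisms of the binary tree: state-closed subgroups and dynamics of $1/2$-endomorphisms, in \textit{Groups: Topological, Combinatorial and Arithmetic Aspects}, London Math. Soc. Lecture Note Ser. 311, Cambridge Univ. Press, 2004, 375--404.

\bibitem{Rob} D. J. S. Robinson, \textit{A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.

\bibitem{Segal} D. Segal, \textit{Polycyclic Groups}, Cambridge Univ. Press, 1983.

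\end{thebibliography}

\end{document}
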